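\documentclass[12pt, letterpaper]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Nzero}{N^{(0)}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\htheta}{\hat{\theta}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{On the Hybrid Mechanism against Statistical Discrimination: A Change-of-Measure Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

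\begin{abstract}
We give a short, self-contained proof of the main theorem of Komiyama and Noda on temporary affirmative action: over $N$ hiring rounds, their hybrid mechanism has $\tilde O(\sqrt N)$ regret and pays $\tilde\Theta(1)$ in subsidies. The original proof tracks the growth of each group's data by matrix concentration. We replace that analysis with two inequalities about a single round, each obtained by translating one candidate's characteristics. The argument avoids two incorrect Gaussian estimates used in the original. It does not use symmetry between groups, so it also covers the asymmetric case that was left open.
\end{abstract}

\section{Introduction}

\emph{Perpetual underestimation} is the name that \citet{KN}, henceforth KN, give to a trap in hiring markets. Firms learn only from the workers they hire. If a minority group has a poor early record, firms may stop hiring from it, and the record is never corrected. KN's remedy is the \emph{hybrid mechanism}, which pays an upper confidence bound (UCB) bonus for a worker only when that bonus exceeds a threshold. Their main result (Theorem~5) is that this mechanism keeps the $\tilde O(\sqrt N)$ regret guarantee of UCB while reducing the budget to $\tilde\Theta(1)$.\footnote{A tilde hides powers of $\log N$. Theorem and appendix numbers of KN, and our comments on their proof, refer to version 6 on arXiv.}

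This paper gives a simpler proof of that result. KN's proof, the only earlier one we know of, follows the data through time. It counts hires along stopping times with Hoeffding's inequality, bounds the covariance of the hired workers from below, and applies the matrix Azuma inequality to make the smallest eigenvalue of a design matrix grow linearly. This is done once for the worker who is hired and once for the worker whom UCB would have hired.

We need none of these steps. Instead, we make two observations about a single round. First, a hired worker who reveals little about the least explored direction would still be hired if moved slightly along that direction. Second, a worker who loses the job because the bonus was withheld would win it if moved a fixed distance along the estimated coefficient vector. Gaussian probabilities change in a controlled way under translation. The two observations therefore bound both regret and budget by one quantity, the sum of the squared confidence widths of the hired workers. A standard determinant identity shows that this sum is polylogarithmic under any hiring rule.

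The shorter proof also gives more. It allows any fixed number of groups, each with its own coefficients and distribution of characteristics. KN (Appendix~F.3) leave the extension beyond symmetric groups as an open question. With $K$ candidates per round, our regret bound grows as $\sqrt K$ up to logarithms, and our budget bound is polylogarithmic in $K$.

\section{Related Literature}

\paragraph{The Hybrid Mechanism}
The model and the mechanism are KN's. Our decomposition of regret adapts theirs. The idea that a slightly better candidate makes up for a withheld bonus is also theirs, under the name \emph{proportionality}, and it is related to the margin condition of \citet{Kannan18}. KN claim a linear comparison between two hiring probabilities. We show that a square-root comparison holds and is enough (Lemma~\ref{lem:passed} and Remark~\ref{rem:original}).

\paragraph{Multi-armed Bandit}
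\citet{Bastani21} and \citet{Kannan18} show that diverse contexts can make a greedy rule explore. Both use matrix concentration to control the smallest eigenvalue. Our Lemma~\ref{lem:informative} plays the role of their diversity conditions, but concerns one direction only. For a fixed curved action set, \citet{BenYahmed26} also combine a perturbation along the least explored eigenvector with a potential argument.

Our remaining tools are standard. The method of mixtures is from \citet{delaPena04} and \citet{Abbasi11}, and the determinant argument is from \citet{Dani08} and \citet{Abbasi11}. We include proofs of both. The Gaussian change of measure is classical, and our use of the Cauchy--Schwarz inequality across candidates resembles the information-ratio bound of \citet{Russo16}.

\paragraph{Incentivized Exploration}
\citet{Kannan17} study payments that induce myopic agents to choose fairly. \citet{Chen18} use heterogeneous preferences to keep total payments bounded in a different bandit model.

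\section{Model}

\paragraph{Basic Setting}
There are $N\ge2$ rounds and a finite set $G$ of groups. In round $n$, a firm sees a set $I(n)$ of $K=\sum_g K_g$ candidates, of whom $K_g\ge1$ come from group $g$, and hires one of them, $\iota(n)$. Worker $i$ has group $g(i)$, observable characteristics $x_i\in\mathbb{R}^d$, and skill
\[
y_i=q_i+\epsilon_i,\qquad q_i=x_i'\theta_{g(i)}.
\]
The vectors $\theta_g$ are unknown and satisfy $\norm{\theta_g}\le S$. A worker's skill becomes public if and only if the worker is hired.

\begin{assp}[Gaussian Workers]\label{assp:gauss}
A worker of group $g$ has $x_i\sim\Normal(\mu_g,\sigma_g^2I_d)$ and $\epsilon_i\sim\Normal(0,\sigma_\epsilon^2)$, where $\sigma_g,\sigma_\epsilon>0$. All these variables are independent.
\end{assp}

The first $\Nzero\ge0$ rounds form a fixed initial phase, in which each hire is an independent draw from a prescribed group. Below, $\sum_n$ runs over $\Nzero<n\le N$, and we omit $n$ when it is clear.

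\paragraph{Prediction}
Fix $\lambda>0$. With sums over the workers $j$ of group $g$ hired before the current round, let
\[
V_g=\lambda I_d+\sum_j x_jx_j',\qquad
\htheta_g=V_g^{-1}\sum_j y_jx_j,\qquad
D_g=\det(V_g/\lambda).
\]
The estimated skill of candidate $i$ is $\hat q_i=x_i'\htheta_{g(i)}$.

\paragraph{Confidence}
Write $\norm{x}_V=\sqrt{x'Vx}$. KN's confidence set, with their choice $\delta=1/N$, is the ellipsoid $\{\theta:\norm{\theta-\htheta_g}_{V_g}\le\beta_g\}$, where
\[
\beta_g=\sigma_\epsilon\sqrt{d\log\bigl(N\sqrt{D_g}\bigr)}+\sqrt\lambda\,S.
\]
The UCB index of a candidate $i$ of group $g$ is the maximum of $x_i'\theta$ over this ellipsoid, which is $\hat q_i+w_i$. Here the \emph{width} $w_i$ of the candidate and the \emph{radius} $\rho_g$ of the group are
\[
w_i=\beta_g\norm{x_i}_{V_g^{-1}},\qquad \rho_g=\beta_g/\sqrt{\lmin(V_g)}.
\]
Note that $w_i\le\rho_{g(i)}\norm{x_i}$.

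\paragraph{Regret and Budget}
If $s_i\ge0$ is the subsidy offered for hiring $i$, the firm maximizes $\hat q_i+s_i$, with ties broken in any way. Performance is measured by
\[
\Reg(N)=\sum_n\Bigl(\max_{i\in I(n)}q_i-q_{\iota(n)}\Bigr),\qquad
\Sub(N)=\sum_n s_{\iota(n)}.
\]

\section{The Hybrid Mechanism}

\begin{definition}[Hybrid Mechanism]
Fix $a\ge0$. Candidate $i$ is \emph{subsidized} if $w_i>a\norm{\htheta_{g(i)}}$. In that case $s_i=w_i$, and otherwise $s_i=0$. The firm hires a candidate with the largest \emph{hybrid index} $Q_i=\hat q_i+s_i$.
\end{definition}

Throughout, the constants in $O(\cdot)$ depend neither on $N$ nor on the group sizes $K_g$.

\begin{thm}[Regret and Budget of the Hybrid Mechanism]\label{thm:main}
Under Assumption~\ref{assp:gauss}, the hybrid mechanism satisfies
\[
\Ex[\Reg(N)]=O\bigl(\sqrt{KN}\,\log^{3/2}(KN)\bigr).
\]
If $a>0$ and every $\theta_g$ is nonzero, then also
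\[
\Ex[\Sub(N)]=O\bigl(\log^3(KN)\bigr),
\]
and $\Ex[\Sub(N)]\ge1$ for all large $N$.
\end{thm}

\paragraph*{Proof.} See Appendix~\ref{app:proofs}.

\medskip
When $K$ is fixed or polylogarithmic in $N$, Theorem~\ref{thm:main} gives $\tilde O(\sqrt N)$ regret and a $\tilde\Theta(1)$ budget. KN's Theorem~5 is the case of two groups with common $(\theta_g,\mu_g,\sigma_g)$. The dependence on $K$ matters because their negative result for laissez-faire (Theorem~2) assumes $K_1>\log_2N$. A bound exponential in $K$ would not separate the two policies.

The proof runs as follows. Let $W=\Ex\sum_n w_{\iota}^2$, which is polylogarithmic (Lemma~\ref{lem:potential}). The first translation shows that, in mean square, the radius of the hired worker's group is at most a constant times that worker's width (Lemma~\ref{lem:informative}). A subsidy is paid, in essence, only when that width or that radius exceeds a constant, so the budget is $O(W)$. The second translation bounds the loss from withheld bonuses by the same radius (Lemma~\ref{lem:passed}), so the regret is $O(\sqrt{KNW})$.

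\begin{remark}
KN do not list $\theta_g\ne0$ as a hypothesis, but their proof of the budget bound divides by $\norm{\theta}$. Their budget claim is false when $\theta=0$; see Appendix~\ref{app:zero}.
\end{remark}

\begin{remark}\label{rem:original}
Two estimates in the original proof do not hold as stated. Let $Z$ be standard normal. The proportionality lemma is derived from $\Prob[Z\ge c]\ge e^{-t^2/2}\Prob[Z\ge c-t]$ for all $c$ and all $t>0$. This fails at $c=0$, $t=1$, and the ratio of the two probabilities tends to zero as $c\to\infty$. The diversity lemma uses $\mathrm{Var}(Z\mid Z\ge c)\ge1/10$, whereas this variance also tends to zero. We use neither estimate. Our regret constant contains the factor $e^{a^2/(2\sigma_g^2)}$, where the constant that KN derive from the first estimate has half this exponent. Our constants depend polynomially on $d$ and $\norm{\mu_g}$.
\end{remark}

\section{Conclusion}

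We have shown that the guarantees of the hybrid mechanism follow from two one-round comparisons and the standard analysis of UCB. The comparisons use only the form of the hybrid index and the behavior of a Gaussian density under translation. They do not involve the true coefficients, which is why no symmetry between groups is needed.

\appendix

\section{Lemmas}

The two lemmas of this section hold under any hiring rule and are variants of results in \citet{Abbasi11}. We state the first in expectation. This also covers $d=1$, where KN's $\beta_g$ is smaller than the value for which \citet{Abbasi11} guarantee coverage with probability $1-1/N$.

\begin{lem}[Estimation Error]\label{lem:error}
In each round, for each group $g$, there is a random variable $U_g\ge0$, determined by earlier rounds, such that $\Ex[U_g]=1$ and
\begin{enumerate}
\item[(i)] every candidate $i$ of group $g$ has $|q_i-\hat q_i|\le w_i+r_i$, where $r_i=\sigma_\epsilon\norm{x_i}U_g/\sqrt{\lambda N}$;
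\item[(ii)] $\norm{\htheta_g-\theta_g}\le2\rho_g$ whenever $U_g\le N$.
\end{enumerate}
\end{lem}

\paragraph*{Proof.}
Drop the subscript $g$. Let $M=\sigma_\epsilon^{-1}\sum_j\epsilon_jx_j$, summed over the group's past hires. Put $\xi=\norm{M}_{V^{-1}}$ and $b=(d\log(N\sqrt D))^{1/2}$. Since $\htheta-\theta=V^{-1}(\sigma_\epsilon M-\lambda\theta)$,
\begin{equation}\label{eq:ridge}
\norm{\htheta-\theta}_V\le\sigma_\epsilon\xi+\sqrt\lambda\,S=\beta+\sigma_\epsilon(\xi-b).
\end{equation}
For fixed $z\in\mathbb{R}^d$, each hire multiplies $\exp(z'M-\frac12z'(V-\lambda I_d)z)$ by a factor of conditional mean one, so this expression has mean one. Averaging it over $z\sim\Normal(0,I_d/\lambda)$ and completing the square gives $U=e^{\xi^2/2}/\sqrt D$. Hence $\Ex[U]=1$.

If $U\le N$, then $\xi\le\sqrt2\,b$, so \eqref{eq:ridge} gives $\norm{\htheta-\theta}_V\le2\beta$. This implies (ii).

For (i), the Cauchy--Schwarz inequality and \eqref{eq:ridge} give
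\[
|q_i-\hat q_i|\le w_i+\sigma_\epsilon\norm{x_i}\frac{(\xi-b)_+}{\sqrt{\lmin(V)}}.
\]
Because $y\le e^{y^2/2}$ for all $y$, we have $(\xi-b)_+\le e^{(\xi^2-b^2)/2}=U\sqrt D\,e^{-b^2/2}$. It remains to check that $e^{b^2}\lmin(V)\ge\lambda ND$. For $d\ge2$, use $e^{b^2}\ge ND$ and $\lmin(V)\ge\lambda$. For $d=1$, use $e^{b^2}\ge N$ and $\lmin(V)=\lambda D$. \qed

\begin{lem}[Total Squared Width]\label{lem:potential}
$W=\Ex\sum_n w_{\iota}^2=O(\log^3(KN))$.
\end{lem}

\paragraph*{Proof.}
Let $L$ be the largest $\norm{x_i}$ among the at most $KN$ workers who ever appear, and let $H=1+\log N+L^2/\lambda$. At all times, $\log D_g\le d\log(1+NL^2/\lambda)\le dH$, so $\beta_g^2=O(H)$.

The hire in round $n$ multiplies $D_{g(\iota)}$ by $1+z_n$, where $z_n=x_\iota'V_{g(\iota)}^{-1}x_\iota\le H-1$. Therefore $z_n\le(1+z_n)\log(1+z_n)\le H\log(1+z_n)$, and telescoping gives $\sum_nz_n\le|G|dH^2$. Thus $\sum_nw_\iota^2=\sum_n\beta_{g(\iota)}^2z_n=O(H^3)$. Finally, $\Ex[L^6]=O(\log^3(KN))$ by the Gaussian tail bound and a union bound. \qed

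\section{Proofs}\label{app:proofs}

\subsection{Two Translations}

Fix a round $n>\Nzero$, and let $\Prob_n$ and $\Ex_n$ condition on all earlier rounds. Then $V_g$, $\htheta_g$, $\beta_g$ and $\rho_g$ are constants, and the profile $X=(x_j)_{j\in I(n)}$ has a Gaussian density $f$. Put $p_i=\Prob_n[\iota=i]$.

In each proof below, we fix a candidate $i$ and drop the subscript $g(i)$. We write $X+h$ for the profile in which $x_i$ is replaced by $x_i+h$. This operation leaves the indices of the other candidates unchanged.

\begin{lem}[Hires Are Informative]\label{lem:informative}
With $A=\max_g4(\sigma_g+\norm{\mu_g})/\sigma_g^2$,
\[
\Ex_n\bigl[\rho_{g(\iota)}^2\bigr]\le A^2\,\Ex_n\bigl[w_\iota^2\bigr].
\]
\end{lem}

\paragraph*{Proof.}
Let $v$ be a unit eigenvector of $V$ for its smallest eigenvalue, with its sign chosen so that $v'\htheta\ge0$. Put $t=v'x_i$ and $\tau=\sigma^2/(2\sigma+2\norm{\mu})$. Then
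\begin{equation}\label{eq:split}
w_i^2=\rho^2t^2+\beta^2\norm{x_i-tv}_{V^{-1}}^2.
\end{equation}

Suppose that $i$ has a maximal index and $|t|<\tau$. Translate $x_i$ by $2\tau v$. This replaces $t$ by $t+2\tau>\tau$, so $w_i$ rises strictly by \eqref{eq:split}, and $\hat q_i$ does not fall. The index $Q_i$ is nondecreasing in both $\hat q_i$ and $w_i$. Hence $i$ is hired after the translation, for almost every such profile.\footnote{Ties do no harm. If $i$ was subsidized, the index rises strictly. If not, then $\htheta\ne0$ (unless $x_i=0$), and $x_i'\htheta$ equals another candidate's index only on a null set.} The translation reduces the density by a factor of at most $e$, because $2\tau\le\sigma$ and
\[
\log\frac{f(X)}{f(X+2\tau v)}=\frac{2\tau(t-v'\mu+\tau)}{\sigma^2}\le\frac{2\tau(2\tau+\norm{\mu})}{\sigma^2}\le1.
\]
It follows that $\Prob_n[\iota=i,\,|t|<\tau]\le e\,\Prob_n[\iota=i,\,|t|\ge\tau]$, and so $p_i\le4\,\Prob_n[\iota=i,\,|t|\ge\tau]$. By \eqref{eq:split}, $w_i\ge\tau\rho$ on the last event. Therefore $\rho^2p_i\le4\tau^{-2}\,\Ex_n[w_i^2\Ind[\iota=i]]$. Sum over $i$. \qed

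\medskip
Say that $i$ is \emph{passed over}, and call this event $\mathcal P_i$, if $\hat q_i+w_i>\max_{j\in I(n)}Q_j$. The maximum includes $j=i$, so a candidate who is passed over is not subsidized.

\begin{lem}[Square-Root Proportionality]\label{lem:passed}
With $B^2=\max_ge^{a^2/\sigma_g^2}\bigl((\norm{\mu_g}+a)^2+d\sigma_g^2\bigr)$,
\[
\Ex_n\bigl[\norm{x_i}\Ind[\mathcal P_i]\bigr]\le B\sqrt{p_i}.
\]
\end{lem}

\paragraph*{Proof.}
On $\mathcal P_i$ we have $0<w_i\le a\norm{\htheta}$, so we may assume $\htheta\ne0$. Let $h=a\htheta/\norm{\htheta}$. If $X\in\mathcal P_i$, translating $x_i$ by $h$ raises $\hat q_i$ by $a\norm{\htheta}\ge w_i$. The new estimated skill alone then exceeds every other candidate's index, so $i$ is hired at $X+h$. Hence $\int_{\mathcal P_i}f(X+h)\,dX\le p_i$.

By the parallelogram law, $f(X)^2=e^{a^2/\sigma^2}f(X-h)f(X+h)$. The Cauchy--Schwarz inequality now gives
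\[
\Bigl(\int_{\mathcal P_i}\norm{x_i}f(X)\,dX\Bigr)^2
\le e^{a^2/\sigma^2}\int\norm{x_i}^2f(X-h)\,dX\int_{\mathcal P_i}f(X+h)\,dX.
\]
The first integral on the right is $\norm{\mu+h}^2+d\sigma^2$, so the right side is at most $B^2p_i$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph*{Regret.}
Every candidate satisfies $\hat q_i+w_i\le Q_\iota+w_i\Ind[\mathcal P_i]$. Off $\mathcal P_i$ this is the definition of $\mathcal P_i$, and on $\mathcal P_i$ it follows from $\hat q_i\le Q_\iota$. Also, $Q_\iota\le\hat q_\iota+w_\iota$. Applying Lemma~\ref{lem:error}(i) to the best candidate and to the hired one, we obtain
\begin{equation}\label{eq:regret}
\max_iq_i-q_\iota\le2w_\iota+\sum_iw_i\Ind[\mathcal P_i]+2\max_ir_i.
\end{equation}
For the middle term, use $w_i\le\rho_{g(i)}\norm{x_i}$ and Lemma~\ref{lem:passed}, then the Cauchy--Schwarz inequality, and then Lemma~\ref{lem:informative}:
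\[
\Ex_n\sum_iw_i\Ind[\mathcal P_i]
\le B\sum_i\rho_{g(i)}\sqrt{p_i}
\le B\sqrt{K\,\Ex_n[\rho_{g(\iota)}^2]}
\le AB\sqrt{K\,\Ex_n[w_\iota^2]}.
\]
The last term of \eqref{eq:regret} has mean $O(\sqrt{K/N})$. Indeed, each $U_g$ has mean one and is independent of the current candidates, and $\Ex\max_i\norm{x_i}\le(\sum_i\Ex\norm{x_i}^2)^{1/2}=O(\sqrt K)$. Summing over rounds with the Cauchy--Schwarz inequality gives
\[
\Ex[\Reg(N)]\le(2+AB\sqrt K)\sqrt{NW}+O(\sqrt{KN}).
\]
Lemma~\ref{lem:potential} yields the regret bound.

\paragraph*{Budget.}
Let $m=\min_g\norm{\theta_g}>0$. If the hired worker is subsidized and $\max_gU_g\le N$, then Lemma~\ref{lem:error}(ii) gives
\[
m\le\norm{\htheta_{g(\iota)}}+2\rho_{g(\iota)}\le w_\iota/a+2\rho_{g(\iota)}.
\]
Hence, in every round,
\[
s_\iota\le\frac{w_\iota\,(w_\iota/a+2\rho_{g(\iota)})}{m}+w_\iota\Ind\bigl[\max_gU_g>N\bigr].
\]
By Lemma~\ref{lem:informative}, $\Ex\sum_n\rho_{g(\iota)}^2\le A^2W$. By Markov's inequality, $\sum_n\Prob[\max_gU_g>N]\le|G|$. The Cauchy--Schwarz inequality therefore gives
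\[
\Ex[\Sub(N)]\le\frac{1/a+2A}{m}\,W+\sqrt{|G|\,W},
\]
and Lemma~\ref{lem:potential} yields the upper bound.

For the lower bound, consider round $\Nzero+1$ alone. There, the distributions of $T=\max_g\norm{\htheta_g}$ and $\Lambda=\max_g\lambda_{\max}(V_g)$ do not depend on $N$ or $K$. Let $j$ be a candidate whose characteristics have the largest norm, and call that norm $R$. Since $Q_\iota\ge Q_j\ge\hat q_j+w_j-aT$ and every $|\hat q_i|\le RT$,
\[
s_\iota=Q_\iota-\hat q_\iota\ge R\bigl(\sigma_\epsilon\sqrt{(\log N)/\Lambda}-2T\bigr)-aT.
\]
As $R$ is at least the norm of any one fixed candidate, the right side tends to infinity in probability as $N\to\infty$, uniformly in $K$. Subsidies are nonnegative, so $\Ex[\Sub(N)]\ge1$ for large $N$. \qed

\subsection{Zero Coefficients}\label{app:zero}

This subsection is not part of the proof of Theorem~\ref{thm:main}. It shows that the budget bound fails when every $\theta_g$ is zero. Fix $K$ and $a>0$, and let $v_g$ be a unit eigenvector of $V_g$ for its smallest eigenvalue. For large $N$, the following three events occur together in any given round with probability bounded away from zero:
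\begin{itemize}
\item $\max_gU_g\le N$;
\item $|v_{g(i)}'x_i|>2a$ for every candidate $i$;
\item $L^2\le C\log N$, with $L$ as in the proof of Lemma~\ref{lem:potential} and $C$ a large constant.
\end{itemize}
Indeed, the first and third have probability tending to one, and the second has probability at least $\min_g\Prob[Z>2a/\sigma_g]^K$ for a standard normal $Z$.

On these events, \eqref{eq:split} and Lemma~\ref{lem:error}(ii) give $w_i>2a\rho_{g(i)}\ge a\norm{\htheta_{g(i)}}$, so every candidate is subsidized. The subsidy paid is at least
\[
2a\min_g\rho_g\ge2a\sigma_\epsilon\sqrt{\frac{\log N}{\lambda+NL^2}}=\Omega(N^{-1/2}).
\]
Summing over rounds gives $\Ex[\Sub(N)]=\Omega(\sqrt N)$.

\end{document}
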